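\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\title{Local Cohomology and Base Change without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Noetherian domain, $R$ a Noetherian $A$-algebra, and $I$ an
ideal with $R/I$ module-finite over $A$. K.~E.~Smith proved that the local
cohomology modules $H^i_I(M)$ of a finitely generated $R$-module $M$ are
generically free over $A$ and commute with base change, and deduced a
theorem on higher direct images that answers a question of Koll\'ar. We give
a short proof of both statements, by an induction that passes from $M/xM$ to
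$M$ for a suitable $x\in I$. It uses no completion and no duality, and it
does not need Grothendieck's lemma on generic freeness.
\end{abstract}

\maketitle

\section{Introduction}

Koll\'ar's study of local Picard groups \cite{Kollar} raised the question of
how the cohomology of a punctured neighborhood varies in a family. Smith
settled it with the following result \cite[Thm 1.1]{Smith}.

\begin{Thm}[Smith]\label{main}
Let $f\colon X\to S$ be a morphism between Noetherian schemes, where $S$ is
reduced. Let $j\colon U\to X$ be the inclusion of the complement of a closed
subscheme $Z$ that is finite over $S$, and let $\mathcal F$ be coherent on
$U$. For every $r\geq 1$, the sheaf $f_*R^rj_*\mathcal F$ is generically free
and commutes with base change.
\end{Thm}

This note gives an elementary proof.

The conclusion means that $S$ has a dense open subset $S^0$ with two
properties. First, $f_*R^rj_*\mathcal F$ is free on each connected component
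of $S^0$. Second, for every morphism of schemes $p\colon T\to S^0$, the
natural map
$$
p^*f_*R^rj_*\mathcal F\longrightarrow f_{T*}R^rj_{T*}\mathcal F_T
$$
is an isomorphism, the subscript denoting base change to $T$. One $S^0$ will
serve for all $r\geq1$, and $T$ need not be Noetherian.

\begin{Rmk}
When $S$ is reducible, freeness has to be understood one component at a
time, because the ranks can differ. For example, let $S$ be two reduced
points, $X$ an affine plane over one of them, and $Z$ its origin. Then
$f_*R^1j_*\mathcal O_U$ vanishes at exactly one point of $S$. That reduced
bases require such a qualification was noted in \cite{CCS}.
\end{Rmk}

We also recover the algebraic form of the theorem \cite[Cor 1.3]{Smith},
which covers every cohomological degree.

\begin{Cor}\label{reduced}
Let $R$ be a Noetherian algebra over a reduced Noetherian ring $A$, let $I$
be an ideal with $R/I$ module-finite over $A$, and let $M$ be a finitely
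generated $R$-module. There is $g\in A$, outside all minimal primes, such
that $A_g$ is a finite product of domains, each $H^i_I(M)_g$ is a product of
free modules over these domains, and
$$
H^i_I(M)\otimes_AL\longrightarrow H^i_I(M\otimes_AL)
$$
is an isomorphism for all $i\geq 0$ and all $A_g$-modules $L$.
\end{Cor}

The idea is as follows. Write $H^i=H^i_I(M)$. A nonzerodivisor $x\in I$ on
$M$ gives exact sequences
$$
0\to H^i/xH^i\to H^i_I(M/xM)\to (0:_{H^{i+1}}x)\to 0,
$$
whose middle terms we may take to be free over a domain $A$, by induction.
Prime avoidance lets us arrange that the left terms have finite rank. But
\emph{a submodule of finite rank in a free module is finitely generated}.
So, up to a finitely generated module, $x$ is surjective on $H^i$, and $H^i$
is built out of copies of the single generically free module $(0:_{H^i}x)$.

Special cases of Smith's theorem are due to Hochster and Roberts
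\cite[Thm 3.4]{HR} and to Koll\'ar \cite[Thm 78]{Kollar}. Koll\'ar also argues
by induction along exact sequences, after a Noether normalization. For the
general case, Smith completes, passes to a power series ring over $A$,
develops relative versions of Matlis duality and local duality, and applies
Grothendieck's lemma on generic freeness to associated graded modules.
Duality also underlies the graded results of Chardin, Cid-Ruiz and Simis
\cite{CCS} and of Cid-Ruiz \cite{CidRuiz}, and the generalization by Hochster
and Yao \cite{HY}. (Further work of Hochster and Yao, on generically Artinian
modules, is mentioned in \cite{CH}; I have not seen it.) We do not recover
these duality theorems; the point here is that Theorem \ref{main} does not
require them. Beyond the formal properties of local cohomology, we quote one
textbook fact about it: the local cohomology of a finitely generated module
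at a maximal ideal is Artinian. The way we choose $x$ is borrowed from
\cite{Macdonald} and \cite{CMN}.

\section{Restatement in Terms of Modules}

Both results of the introduction follow from the case of a domain:

\begin{Thm}\label{affine}
Let $A$ be a Noetherian domain, $R$ a Noetherian $A$-algebra, $I\subset R$ an
ideal with $R/I$ module-finite over $A$, and $M$ a finitely generated
$R$-module. There is a nonzero $g\in A$ such that, for all $i$, the module
$H^i_I(M)_g$ is free over $A_g$ and the natural map
\begin{equation}\label{bc}
H^i_I(M)\otimes_AL\longrightarrow H^i_I(M\otimes_AL)
\end{equation}
is an isomorphism for every $A_g$-module $L$.
\end{Thm}

We compute $H^i_I$ with the extended \v{C}ech complex on a finite set of
generators of $I$. Thus $H^i_I$ vanishes for large $i$, commutes with
localization, and takes values in modules whose elements are killed by powers
of $I$; see \cite{BS}. When $L$ is an $A$-algebra, Noetherian or not, the
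target of (\ref{bc}) is the cohomology of $M\otimes_AL$ on
$\spec(R\otimes_AL)$ with supports in the preimage of $V(I)$.

\begin{proof}[Deduction of Theorem \ref{main}]
Remove from $S$ the points lying on more than one irreducible component, and
treat the components separately. After shrinking, $S=\spec A$ with $A$ a
domain.

The generic fiber of $Z\to S$ is finite and discrete, so its points
$z_1,\dots,z_m$ are generic points of irreducible components of $Z$. Choose
an affine open neighborhood $X_k\subset X$ of $z_k$ that misses all the other
components of $Z$. The sets $Z\cap X_k$ are then disjoint. The image of
$Z\setminus\bigcup X_k$ in $S$ is closed and misses the generic point, so
after inverting a nonzero element of $A$ we may assume that the $X_k$ cover
$Z$. Write $X_k=\spec R_k$ and $Z\cap X_k=\spec R_k/I_k$. The latter is open
and closed in $Z$, so $R_k/I_k$ is module-finite over $A$. Extend
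$\mathcal F|_{U\cap X_k}$ to a coherent sheaf on $X_k$
\cite[Ex II.5.15]{Hartshorne}, given by an $R_k$-module $M_k$.

The base change assertion is local on $T$, so let $T=\spec L$. For $r\geq1$
the sheaf $R^rj_{T*}\mathcal F_T$ is quasi-coherent, since $j_T$ is a
quasi-compact open immersion, and it vanishes off $Z_T$. Hence
$$
\Gamma(X_T,R^rj_{T*}\mathcal F_T)
=\bigoplus_k H^r\bigl((U\cap X_k)_T,\mathcal F_T\bigr)
=\bigoplus_k H^{r+1}_{I_k}(M_k\otimes_AL),
$$
the second equality coming from the \v{C}ech complex. These identifications
are natural in $L$. Applied to the localizations of $L$, they show that
$f_{T*}R^rj_{T*}\mathcal F_T$ is the sheaf associated to the module on the
right. They also identify the base change map with the direct sum of the maps
(\ref{bc}) for the $M_k$. Now apply Theorem \ref{affine} to each $M_k$.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{reduced}]
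For each minimal prime $\mathfrak q_k$ of $A$, choose $g_k\notin\mathfrak q_k$
lying in all the other minimal primes. Then $A_{g_k}$ is a domain. Replacing
$g_k$ by a multiple outside $\mathfrak q_k$, we may assume that the
conclusions of Theorem \ref{affine} hold over $A_{g_k}$. Since $g_kg_l=0$ for
$k\neq l$, the element $g=\sum g_k$ lies in no minimal prime and
$A_g=\prod A_{g_k}$.
\end{proof}

From now on $A$, $R$, $I$ and $M$ are as in Theorem \ref{affine}, and $K$ is
the fraction field of $A$. The \emph{rank} of an $A$-module $N$ is
$\dim_K(N\otimes_AK)$. We write $N[y]$ for the kernel of multiplication by
$y$ on a module $N$. Note that every $R/I^s$ is module-finite over $A$,
because every $I^t/I^{t+1}$ is finitely generated over $R/I$.

\section{A Good Hypersurface Section}

\subsection{Artinian modules}
We begin with the basic observation of Macdonald's theory of secondary
representation \cite{Macdonald}, together with its usual proof.

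\begin{Lem}\label{secondary}
An Artinian module $V$ over a ring $B$ is a finite sum of submodules $V_k$
such that each ideal $\sqrt{\Ann V_k}$ is prime, and every element of $B$
outside it acts surjectively on $V_k$.
\end{Lem}

\begin{proof}
By the descending chain condition, $V$ is a finite sum of nonzero submodules
$V_k$, none of which is the sum of two proper submodules. Given $y\in B$,
choose $t\geq1$ with $y^tV_k=y^{2t}V_k$. Then $V_k=y^tV_k+V_k[y^t]$, so $y$
is either surjective or nilpotent on $V_k$. The elements that act
surjectively therefore form the complement of $\sqrt{\Ann V_k}$, and they are
closed under multiplication.
\end{proof}

\subsection{The generic fiber}
The fact about local cohomology that we quote is this: if $N$ is a finitely
generated module over a Noetherian local ring with maximal ideal
$\mathfrak m$, then each $H^i_{\mathfrak m}(N)$ is Artinian. It is proved,
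without duality, in \cite[Thm 7.1.3]{BS}. We use it to find an element which,
on the generic fiber, is strictly filter regular in the sense of Cuong,
Morales and Nhan \cite{CMN}.

\begin{Lem}\label{section}
If $H^0_I(M)=0$, there is a nonzerodivisor $x\in I$ on $M$ such that
$H^i_I(M)/xH^i_I(M)$ has finite rank over $A$ for every $i$.
\end{Lem}

\begin{proof}
Put $B=R\otimes_AK$ and $V=\bigoplus_i H^i_I(M)\otimes_AK$. Since $B/IB$ is
finite dimensional over $K$, the primes $\mathfrak m$ of $B$ containing $IB$
are maximal and finite in number. So $V$ is the finite direct sum of the
modules $H^i_{\mathfrak m}((M\otimes_AK)_{\mathfrak m})$, and is Artinian
over $B$.

Write $V=\sum V_k$ as in Lemma \ref{secondary}, and let $\mathfrak p_k$ be the
preimage in $R$ of $\sqrt{\Ann V_k}$. No associated prime of $M$ contains
$I$. By prime avoidance there is $x\in I$ outside the associated primes of
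$M$, and outside those $\mathfrak p_k$ that do not contain $I$. If
$I\not\subset\mathfrak p_k$, then $V_k=xV_k$ maps to zero in $V/xV$. If
$I\subset\mathfrak p_k$, then $V_k$ is an Artinian module over one of the
finite dimensional algebras $B/I^sB$, so $\dim_KV_k<\infty$. Hence
$\dim_KV/xV<\infty$.
\end{proof}

\section{A Criterion for Generic Freeness}

An $A$-module $N$ is \emph{generically free} if $N_g$ is free over $A_g$ for
some nonzero $g\in A$. Finitely generated modules have this property. If $N$
is the union of a chain $0=N_0\subset N_1\subset\cdots$ whose successive
quotients all become free on inverting the same $g$, then $N_g$ is free,
being isomorphic to the direct sum of the localized quotients. In particular,
an extension of two generically free modules is generically free.

\begin{Lem}\label{rank}
Let $F$ be a generically free $A$-module and $N\subset F$ a submodule of
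finite rank. Then $N_g$ is finitely generated over $A_g$ for some $g\neq0$,
and $F/N$ is generically free.
\end{Lem}

\begin{proof}
We may assume that $F$ is free, and fix a basis. Choose finitely many
elements of $N$ that span $N\otimes_AK$. Write $F=F'\oplus F''$, where $F'$
is spanned by the finitely many basis vectors occurring in these elements and
$F''$ by the rest. The projection of $N$ to $F''$ is torsion, hence zero. So
$N\subset F'$ is finitely generated, and $F/N=(F'/N)\oplus F''$ is generically
free.
\end{proof}

For quotients by finitely generated submodules, compare \cite[\S2.1]{HY}. The
next lemma tests a torsion module through the kernel and cokernel of one
element, as Melkersson does for cofiniteness in \cite{Melkersson}.

\begin{Lem}\label{criterion}
Let $H$ be a module over the polynomial ring $A[x]$, each of whose elements
is killed by a power of $x$. Suppose that $H[x]$ is generically free and that
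$(H/xH)_g$ is finitely generated over $A_g$ for some $g\neq0$. Then $H$ is
generically free over $A$.
\end{Lem}

\begin{proof}
Replace $A$ by $A_g$. Lift finitely many generators of $H/xH$ to $H$, and let
$N$ be the $A[x]$-submodule they generate. Each lift is killed by a power of
$x$, so $N$ is finitely generated over $A$. It therefore suffices to prove
that $D=H/N$ is generically free.

The snake lemma gives an exact sequence
$$
0\to N[x]\to H[x]\to D[x]\to N/xN.
$$
Thus $D[x]$ is an extension of a finitely generated module by $H[x]/N[x]$,
and is generically free by Lemma \ref{rank}. By construction $xD=D$, so
multiplication by $x^t$ is an isomorphism
$$
D[x^{t+1}]/D[x^t]\;\cong\; D[x]\qquad\text{for every } t\geq0.
$$
The $D[x^t]$ exhaust $D$. Hence any localization of $A$ that makes $D[x]$
free makes $D$ free.
\end{proof}

\section{The Induction and the Proof of the Main Theorem}

We prove generic freeness together with a flatness statement, which will give
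base change. Recall that if an $R$-module is flat over $A$, so is its
localization at any multiplicative subset of $R$.

\begin{Prop}\label{induction}
There is a nonzero $g\in A$ such that
\begin{enumerate}
\item[(a)] $H^i_I(M)_g$ is free over $A_g$ for all $i$;
\item[(b)] $M_{\mathfrak p}$ is flat over $A$ for every prime $\mathfrak p$ of
$R$ that contains $I$ but not $g$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Noetherian induction, we may assume that $M\neq0$ and that the proposition
holds for $M/M'$ whenever $M'$ is a nonzero submodule. Write $H^i=H^i_I(M)$.

Suppose first that $H^0\neq0$. This submodule of $M$ is killed by a power of
$I$, so it is finitely generated over $A$. Choose $g$ that works for $M/H^0$
and makes $H^0$ free. Then (a) holds because $H^i\cong H^i_I(M/H^0)$ for
$i>0$, and (b) holds because an extension of flat modules is flat.

Now suppose that $H^0=0$, and take $x$ as in Lemma \ref{section}. The
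proposition holds for $M/xM$. From
$0\to M\xrightarrow{x}M\to M/xM\to0$ we obtain exact sequences
$$
0\to H^i/xH^i\to H^i_I(M/xM)\to H^{i+1}[x]\to0\qquad(i\geq0).
$$
The middle term is generically free and the left term has finite rank. By
Lemma \ref{rank}, each $H^i/xH^i$ becomes finitely generated on inverting a
nonzero element of $A$, and each $H^{i+1}[x]$ is generically free. By Lemma
\ref{criterion}, $H^i$ is generically free for every $i\geq1$. Only finitely
many $H^i$ are nonzero, so we can choose $g$ that satisfies (a) and also works
for $M/xM$.

Let $\mathfrak p$ be as in (b), and let $\mathfrak a$ be any ideal of $A$. The
module $Q=\Tor_1^A(A/\mathfrak a,M_{\mathfrak p})$ is finitely generated over
$R_{\mathfrak p}$, being a submodule of $\mathfrak a\otimes_AM_{\mathfrak p}$.
Since $(M/xM)_{\mathfrak p}$ is flat over $A$, the long exact sequence for
$\Tor$ gives $Q=xQ$. As $x\in\mathfrak p$, Nakayama's lemma gives $Q=0$. This
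proves (b).
\end{proof}

What remains is a standard argument about flat complexes; compare
\cite[Lemma 2.8]{CCS}.

\begin{proof}[Proof of Theorem \ref{affine}]
Take $g$ as in Proposition \ref{induction}, and let $L$ be an $A_g$-module.
We must show that (\ref{bc}) is an isomorphism. It is a map of $R_g$-modules
supported in $V(I)$, so it is enough to check this after localizing at a
prime $\mathfrak p$ of $R$ that contains $I$ but not $g$. There it becomes the
natural map
$$
H^i(C^\bullet)\otimes_AL\longrightarrow H^i(C^\bullet\otimes_AL),
$$
where $C^\bullet$ is the extended \v{C}ech complex of $M_{\mathfrak p}$. The
terms of this bounded complex are flat over $A$ by (b), and its cohomology
modules $H^i_I(M)_{\mathfrak p}$ are flat over $A$ by (a). Its cycles and
boundaries fit into exact sequences
$$
0\to Z^i\to C^i\to B^{i+1}\to0,\qquad
0\to B^i\to Z^i\to H^i(C^\bullet)\to0.
$$
The kernel of a surjection between flat modules is flat, so descending
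induction on $i$ shows that all $Z^i$ and $B^i$ are flat. Both sequences
therefore stay exact on tensoring with $L$, and the map is an isomorphism.
\end{proof}

\begin{Rmk}
The finiteness of $R/I$ over $A$ entered the proof of Theorem \ref{affine}
twice: to make $H^0_I(M)$ finitely generated over $A$, and in the choice of
$x$. Without this hypothesis generic freeness can fail, by an example of
Katzman discussed in \cite{CCS}.
\end{Rmk}

\end{document}
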